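# Ornamentations are fixed points: short proofs of the lattice and duality theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sack proved that the ornamentations of any pointed building set form a complete lattice. We observe that they are the fixed points of an order-preserving map, squaring, on a product of complete lattices. The theorem then follows from one inequality, and iterating the map gives the formula for joins. A similar fixed-point description proves Sack's second main theorem, duality for directed trees. The proofs are self-contained and need no finiteness assumption.

## 1. The theorems and their known proofs

Let $I$ be any set. A *pointed building set* $\mathsf B$ assigns to each $i\in I$ a family $B_i$ of subsets of $I$, all containing $i$, such that:

- **(B1)** $\{i\}\in B_i$;
- **(B2)** if $j\in S\in B_i$ and $T\in B_j$, then $S\cup T\in B_i$;
- **(B3)** $B_i$ is closed under arbitrary nonempty unions.

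This is [6, Definition 1.1], with "$S\in B_i$" written for "$(S,i)\in\mathsf B$". Order the product $P=\prod_{i\in I}B_i$ by coordinatewise inclusion. An *ornamentation* is an element $\rho\in P$ such that

$$j\in\rho(i)\ \Longrightarrow\ \rho(j)\subseteq\rho(i).\tag{1}$$

The ornamentations form a subposet $\mathcal O(\mathsf B)$ of $P$. The main theorem of [6] is the following.

**Theorem 1** (Sack [6, Theorem 1.4]). *For every pointed building set $\mathsf B$, the poset $\mathcal O(\mathsf B)$ is a complete lattice.*

A directed graph $D$ gives a pointed building set on its vertices. Here $B_u$ consists of the sets $S\ni u$ in which every vertex can be reached from $u$ by a directed path inside $S$. Write $\mathcal O(D)$ for its ornamentation lattice, and $D^{\mathrm{op}}$ for $D$ with all edges reversed. The second main theorem of [6] is the following.

**Theorem 2** (Sack [6, Theorem 5.3]). *If $D$ is a directed tree, then $\mathcal O(D^{\mathrm{op}})\cong\mathcal O(D)^{\mathrm{op}}$.*

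### Previous proofs

Special cases of Theorem 1 are due to Huang and Tamari [5] for finite directed paths (the Tamari lattice), to Defant and Sack [3, Proposition 3.1] for finite rooted trees, and to Abram, Bastidas, Gélinas, Pilaud and Sack [1, Theorem 2.4] for binary meets and joins in directed graphs.

The only earlier proof of the general theorem that I know is Sack's [6, §4.1], which uses the same method as [1]. It has four steps.

1. Construct the least and greatest ornamentations, the latter by a maximality argument.
2. Given a family $\Omega$ of ornamentations, construct the largest member $\lambda(i)$ of $B_i$ inside $\bigcap_{\rho\in\Omega}\rho(i)$.
3. Prove that $\lambda$ satisfies (1), by following an element through the members of $\Omega$ and using a second maximality argument.
4. Check that $\lambda$ is the greatest lower bound.

Joins are then computed by a separate argument with auxiliary digraphs [6, Definition 4.3 to Theorem 4.8].

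Sack proves Theorem 2 by defining a map and showing in three lemmas that it is well defined, order-reversing and invertible [6, Lemmas 5.5–5.7]. He also indicates a derivation from the MacNeille completion theorem of [1].

### What is new

The contribution is two fixed-point descriptions of ornamentations and the proofs they give.

For Theorem 1, steps 1–4 are replaced by one check on a single element of $P$, namely that its square lies in $P$, followed by one inequality. There is no boundedness lemma, no construction of largest members inside intersections, and no maximality argument. Sack's proof is already short, and it identifies the same coordinatewise meet, so the saving in length here is modest. However, the same check also replaces his separate construction of joins.

For Theorem 2, one lemma about $D$ alone makes well-definedness and invertibility formal. The proof applies to every digraph in which a directed walk is determined by its endpoints.

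## 2. The lattice theorem

As in [6], we use the elementary fact that a poset in which every subset has a join is a complete lattice: the meet of a set is the join of its lower bounds. The dual statement holds too. By (B1) and (B3), every subset of $B_i$ has a join, so each $B_i$ is a complete lattice, and so is $P$.

**Proof of Theorem 1.** For $\rho\in P$, define its *square* by

$$\rho^2(i)=\bigcup_{j\in\rho(i)}\bigl(\rho(i)\cup\rho(j)\bigr).\tag{2}$$

Each term lies in $B_i$ by (B2), so $\rho^2\in P$ by (B3). Squaring preserves order, and condition (1) says exactly that $\rho^2\le\rho$.

Let $\Omega$ be any set of ornamentations, possibly empty, and let $\lambda$ be its meet in $P$. Then

$$\lambda^2\le\rho^2\le\rho\qquad\text{for all }\rho\in\Omega,$$

so $\lambda^2\le\lambda$. Thus $\mathcal O(\mathsf B)$ is closed under all meets in $P$, and is therefore a complete lattice. ∎

Since $\rho\le\rho^2$ always holds, the ornamentations are exactly the fixed points of squaring. Theorem 1 is thus an instance of Tarski's theorem [7] that the fixed points of an order-preserving self-map of a complete lattice form a complete lattice. We did not invoke that theorem, but the inequality above is borrowed from the first step of its proof.

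To describe joins, regard $\rho\in P$ as the reflexive relation $\{(i,j):j\in\rho(i)\}$. Then $\rho^2$ is the composite $\rho\circ\rho$, and the ornamentations are the transitive members of $P$.

**Corollary 3** (equivalent to [6, Theorem 4.8]). *The join of a set $\Omega$ of ornamentations is the reflexive transitive closure of their union.*

*Proof.* Let $\sigma$ be the union of the diagonal and all members of $\Omega$. It lies in $P$ by (B1) and (B3). Its repeated squares lie in $P$, and hence by (B3) so does its transitive closure $\sigma\cup\sigma^2\cup\sigma^4\cup\cdots$. This closure is therefore an ornamentation, and it is contained in every ornamentation above $\Omega$. ∎

## 3. The duality theorem

Let $D$ be a digraph with at most one directed walk from $u$ to $v$ for all vertices $u,v$, including $u=v$. Every directed tree, finite or infinite, has this property.

Let $W$ be the set of finite directed paths of $D$ with at least one edge. A *prefix* or *suffix* of $p\in W$ is an initial or final subpath with at least one edge, possibly $p$ itself.

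Paths are determined by their endpoints. So we may record a map $\rho$ with $u\in\rho(u)\subseteq\{\text{vertices reachable from }u\}$ by the set

$$R=\{p\in W:\ p\text{ runs from some }u\text{ to some }v\in\rho(u)\}.$$

This is an order isomorphism from such maps onto the subsets of $W$. The condition that $\rho(u)\in B_u$ for all $u$ says that $R$ is closed under prefixes. Condition (1) says that $R$ is closed under concatenation. Hence:

- $\mathcal O(D)$ consists of the subsets of $W$ closed under concatenation and prefixes;
- $\mathcal O(D^{\mathrm{op}})$ consists, on reading paths backwards, of the subsets of $W$ closed under concatenation and suffixes.

Define two inclusion-reversing maps on the subsets of $W$:

$$f(X)=\{p:\text{no suffix of }p\text{ is in }X\},\qquad g(X)=\{p:\text{no prefix of }p\text{ is in }X\}.$$

Their composite is

$$gf(R)=\{p:\text{every prefix of }p\text{ has a suffix in }R\}.$$

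**Lemma 4.** *A set $R\subseteq W$ lies in $\mathcal O(D)$ if and only if $gf(R)=R$.*

*Proof.* For any $R$, the set $gf(R)$ is closed under prefixes by its description above. It is closed under concatenation because a prefix of $pq$ either is a prefix of $p$ or ends with a prefix of $q$. This proves "if".

Now let $R\in\mathcal O(D)$. Closure under prefixes gives $R\subseteq gf(R)$. Given $p\in gf(R)$, cut off a suffix lying in $R$, and repeat with the remaining prefix until no edge is left. This writes $p$ as a concatenation of members of $R$, so $p\in R$. ∎

**Proof of Theorem 2.** By Lemma 4 for $D$ and for $D^{\mathrm{op}}$, the posets $\mathcal O(D)$ and $\mathcal O(D^{\mathrm{op}})$ are the fixed-point sets of $gf$ and $fg$ respectively. If $gf(R)=R$, then $fg(f(R))=f(R)$, and the same holds with $f$ and $g$ exchanged. So $f$ and $g$ restrict to mutually inverse, order-reversing bijections between the two posets. ∎

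**Credit.** The restriction of $f$ to $\mathcal O(D)$ is Sack's map $\Psi_D$. Encoding an ornamentation as a set of pairs of vertices appears in [1], [2] and [6]. Lemma 4 is modelled on the classical description of torsion classes as double orthogonals [4], with prefixes, suffixes and concatenations in the roles of quotients, subobjects and extensions. For a finite directed path, that viewpoint on the Tamari lattice is explained in [8]. No result from these sources is used in the proofs above.

## References

1. A. Abram, J. Bastidas, F. Gélinas, V. Pilaud and A. Sack, *Ornamentation lattices and intreeval hypergraphic lattices*, arXiv:2508.01606 (2025).
2. M.-C. Bach, H. Cho, X. Lu and L. Todorovic, *Chains of maximum length in ornamentation lattices*, arXiv:2611.39188 (2026).
3. C. Defant and A. Sack, *Operahedron lattices*, arXiv:2402.12717 (2024).
4. S. E. Dickson, *A torsion theory for Abelian categories*, Trans. Amer. Math. Soc. 121 (1966), 223–235.
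5. S. Huang and D. Tamari, *Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law*, J. Combin. Theory Ser. A 13 (1972), 7–13.
6. A. Sack, *Lattices from pointed building sets: generalized ornamentation lattices*, arXiv:2602.06004 (2026).
7. A. Tarski, *A lattice-theoretical fixpoint theorem and its applications*, Pacific J. Math. 5 (1955), 285–309.
8. H. Thomas, *The Tamari lattice as it arises in quiver representations*, in *Associahedra, Tamari Lattices and Related Structures*, Birkhäuser, 2012, 281–291.
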